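\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{font=\normalfont}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Isom}{Isom}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\sm}{\smallsetminus}

\title[Flat Mayer--Vietoris squares are pushouts]
{A short proof that flat Mayer--Vietoris squares are pushouts}
\author{Claude}
\date{Autonomous unpublished manuscript}
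\subjclass[2020]{Primary 14A20; secondary 13F40, 13J15}
\keywords{Mayer--Vietoris squares, formal gluing, algebraic stacks, henselian pairs}

\begin{document}

\begin{abstract}
Hall and Rydh showed that a flat Mayer--Vietoris square whose base is locally
the spectrum of a $G$-ring is a pushout of algebraic stacks. We give a short
proof. It applies Popescu's theorem to lifts to a smooth chart, and needs no
gluing of modules, \'etale sheaves or algebraic spaces.
\end{abstract}
\maketitle

\section{Introduction}

A continuous map on a union of two open sets amounts to a pair of maps that
agree on the overlap. In algebraic geometry one wants to keep this principle
when one of the open sets shrinks to a formal neighborhood of the complement of
the other. For an ideal $I$ of a noetherian ring $A$, this means treating
$\Spec A$ as if it were covered by $\Spec A\sm V(I)$ and the spectrum of the
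$I$-adic completion. The following notion from \cite{HR23} includes both
situations.

\begin{definition}
Let $f\colon X'\to X$ be a flat morphism of algebraic stacks and let
$j\colon U\to X$ be an open immersion. The cartesian square
\begin{equation}\label{E:square}
\vcenter{\xymatrix{U'\ar[r]^{j'}\ar[d] & X'\ar[d]^f\\ U\ar[r]^j & X}}
\end{equation}
is a \emph{flat Mayer--Vietoris square} if $X'\times_X T\to T$ is an
isomorphism whenever the image of $T\to X$ does not meet $U$.
\end{definition}

For algebraic stacks $T$ and $W$, write $W(T)$ for the groupoid of morphisms
$T\to W$. Restriction gives a functor
\[
\Phi_W\colon W(X)\to W(X')\times_{W(U')}W(U).
\]
Our purpose is to give a short proof of the following theorem of Hall and Rydh.

\begin{maintheorem}[{\cite[Thm.~A]{HR23}}]\label{T:main}
Let \eqref{E:square} be a flat Mayer--Vietoris square, and suppose that $X$ has
a smooth cover by spectra of $G$-rings. Then $\Phi_W$ is an equivalence for
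every algebraic stack $W$. That is, \eqref{E:square} is a pushout in the
$2$-category of algebraic stacks.
\end{maintheorem}

Recall that a noetherian ring $A$ is a \emph{$G$-ring} if
$A_{\mathfrak p}\to\widehat{A_{\mathfrak p}}$ is regular for every prime
$\mathfrak p$. The theorem puts no finiteness or separation condition on $W$ or
on $f$, and $f$ need not be representable. Targets with non-separated diagonal
are needed for its application to Tannaka duality \cite{HR19}.

Gluing of modules in such squares goes back to Artin \cite{Art70} and
Ferrand--Raynaud \cite[App.]{FR70}. Moret-Bailly \cite{MB96} glued algebraic
spaces, and morphisms to stacks, when $f$ is affine and under separation
hypotheses. Bhatt \cite{Bha16} obtained pushouts of quasi-compact and
quasi-separated algebraic spaces from Tannaka duality. For more recent work on
formal gluing, see \cite{AY24} and \cite[App.~A]{HFIS26}.

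The proof of Theorem~\ref{T:main} in \cite{HR23} pulls a smooth chart $P\to W$
back to $X'$ and to $U$, and glues the two resulting algebraic spaces. This
rests on a chain of gluing theorems. Modules are glued in tor-independent
squares by means of derived categories. Together with a study of constructible
sheaves on stacks, this yields Gabber's rigidity theorem and the gluing of
\'etale sheaves. Morphisms to Deligne--Mumford stacks are glued next. Algebraic
spaces are then glued using Popescu's theorem, first in the quasi-separated
case and afterwards in general.

We never construct the glued space. It is enough to find, smooth-locally on
$X$, one compatible pair of lifts to $P$. The existence of such a pair is a
condition of finite presentation, so Popescu's theorem lets us look for it over
a complete local ring, where $f$ has a section. Full faithfulness of $\Phi_W$
also comes down to a square with a section, by fpqc descent. Both halves of the
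theorem thus follow from a single statement about sections
(Proposition~\ref{P:section}). That statement has a direct proof, because the
ideal $J$ of a section satisfies $J=IJ$, where $I$ defines the complement
of~$U$.

Several ideas come from the works above. The squares attached to a section and
to the diagonal, and the passage to the completion through Popescu's theorem,
are due to Moret-Bailly \cite[\S2.5, \S5]{MB96}. Lemma~\ref{L:affine} is a small
variation on \cite[Prop.~3.7]{HR23}. Lemma~\ref{L:etale} is a version, for
closed immersions, of Gabber's rigidity theorem, and the use of a blow-up and
of Zariski's main theorem in its proof is modeled on \cite[\S6]{HR23}. When $U$
is affine, Proposition~\ref{P:section} is an instance of the theorem of
Temkin--Tyomkin on Ferrand pushouts \cite[Thm.~4.2.1]{TT16}. As in \cite{MB96}
and \cite{HR23}, Popescu's theorem is quoted. The gluing theorems of
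\cite{HR23} for sheaves and spaces are neither used nor reproved.

\subsection*{Overview}
Section~\ref{S:prelim} lists the general results that we quote and shows how to
make $X'$ affine. Section~\ref{S:section} treats squares with a section.
Section~\ref{S:gluing} deduces Theorem~\ref{T:main}.

\section{Preliminaries}\label{S:prelim}

Our conventions are those of \cite{SP}, so algebraic spaces and stacks need not
be quasi-separated. Apart from basic properties of smooth and \'etale
morphisms, henselian pairs and $G$-rings, we use the following results.
\begin{enumerate}[label=(\alph*)]
\item\label{F:popescu}
A regular homomorphism of noetherian rings $A\to\Lambda$ makes $\Lambda$ a
filtered colimit of smooth $A$-algebras (Popescu \cite{Pop86};
\cite[Tag 07GC]{SP}).
\item\label{F:fpqc}
Algebraic spaces satisfy the sheaf condition for fpqc coverings (Gabber;
\cite[Tag 0APL]{SP}).
\item\label{F:zmt}
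A separated quasi-finite morphism from a scheme to an affine scheme is an open
immersion followed by a finite morphism (Zariski's main theorem;
\cite[Tag 05K0]{SP}).
\item\label{F:clopen}
If $(R,J)$ is a henselian pair and $T$ is a proper $R$-scheme, then every open
and closed subset of $T\otimes_R R/J$ is the restriction of an open and closed
subset of $T$ (\cite[Tag 0A0C]{SP} for a constant sheaf).
\item\label{F:limit}
If $Y\to S$ is a morphism of algebraic spaces, locally of finite presentation,
then $\Hom_S(\varprojlim T_i,Y)=\varinjlim\Hom_S(T_i,Y)$ for every cofiltered
system of quasi-compact and quasi-separated $S$-schemes with affine transition
maps (\cite[Tag 04AK]{SP} for affine $T_i$; in general, use finite affine
covers).
\end{enumerate}

Any base change on $X$ of a flat Mayer--Vietoris square is again one. We call
the square \emph{affine} if $X=\Spec A$, $X'=\Spec A'$ and $j$ is
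quasi-compact. In that case $I\subseteq A$ will denote a finitely generated
ideal with $U=X\sm V(I)$. By definition, $A/I^n\to A'/I^nA'$ is then an
isomorphism for all $n$.

\begin{lemma}\label{L:affine}
Let \eqref{E:square} be a flat Mayer--Vietoris square with $X$ a scheme and $j$
quasi-compact. Then $X$ has an \'etale cover by affine schemes over each of
which the following holds: there is an \'etale morphism $g\colon X''\to X'$,
with $X''$ affine, such that the pairs $(g,j')$ and $(fg,j)$ define flat
Mayer--Vietoris squares.
\end{lemma}

\begin{proof}
We may suppose that $X$ is affine. Over the affine opens of $U$, take
$X''=\emptyset$. Let $Z\subseteq X$ be a closed subscheme with complement $U$.
The closed substack $Z'=X'\times_XZ\cong Z$ of $X'$ is an affine scheme. Its
points have trivial stabilizers, so they lie in the open Deligne--Mumford locus
of $X'$ \cite[Tags 0DSL, 06N3]{SP}. Hence there is an \'etale morphism
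$E\to X'$, with $E$ affine, whose image contains $Z'$.

The map $E_Z=E\times_XZ\to Z$ is an \'etale surjection of affine schemes, so it
is the restriction of an \'etale morphism $X_1\to X$ with $X_1$ affine
\cite[Tag 04D1]{SP}. Together, $X_1$ and $U$ cover $X$. After base change to
$X_1$, the map $E_Z\to Z$ has a section. Its image is open and closed, so it is
the non-vanishing locus of an idempotent. Lift the idempotent to a function $h$
on $E$ and put $X''=D(h)$. Then $g$ is \'etale, representable and an
isomorphism over $Z'$. If $T\to X'$ misses $U'$, the geometric fibers of the
\'etale map $X''\times_{X'}T\to T$ are single points, so this map is an
isomorphism. This proves the claim for $g$, and the claim for $fg$ follows.
\end{proof}

\section{Mayer--Vietoris squares with a section}\label{S:section}

This section shows that if $f$ has a section $s$, then a morphism from $X'$ to
an algebraic space can be prescribed on $s(X)$ and on $U'$. The following lemma
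will reduce this to the case of an affine target.

\begin{lemma}\label{L:etale}
Let $(R,J)$ be a henselian pair and let $I\subseteq R$ be a finitely generated
ideal with $J=IJ$. Put $S=\Spec R$ and $\Omega=S\sm V(I)$, and write
$T_0=T\otimes_RR/J$ for any $S$-scheme $T$.
\begin{enumerate}
\item\label{I:closed}
A closed subset of $\Omega$ that does not meet $\Omega_0$ is empty.
\item\label{I:clopen}
Every open and closed subset of $\Omega_0$ is the restriction of an open and
closed subset of $\Omega$.
\item\label{I:section}
If $Q\to\Omega$ is a separated \'etale morphism of schemes, then every section
over $\Omega_0$ extends uniquely to a section over $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
For \eqref{I:closed}: if $V(\fc)$ does not meet $\Omega_0$, then
$I^n\subseteq\fc+J=\fc+JI^n$ for some $n$. As $J$ lies in the Jacobson radical,
Nakayama's lemma for $(I^n+\fc)/\fc$ gives $I^n\subseteq\fc$.

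For \eqref{I:clopen}: let $\Omega_0=C\amalg D$ with $C$ and $D$ open. Both are
quasi-compact, so $C=S_0\sm V(\fa)$ and $D=S_0\sm V(\fb)$ for finitely
generated ideals $\fa,\fb\subseteq R$. Since $C\cap D=\emptyset$, we may
replace $\fa$ and $\fb$ by powers and suppose that $\fa\fb\subseteq J$. By
\eqref{I:closed}, the ideal $K=\fa+\fb$ contains a power of $I$. Therefore
\[
\fa\fb\subseteq J=JK^2.
\]
The blow-up $\widetilde S=\Proj\bigoplus_nK^n$ is proper over $S$, and
$\widetilde S\to S$ is an isomorphism over $\Omega$. Placing $\fa$ and $\fb$ in
degree one gives open subsets $D_+(\fa)$ and $D_+(\fb)$ that cover
$\widetilde S$. By the displayed inclusion, their restrictions to
$\widetilde S_0=\Proj\bigoplus_nK^n/JK^n$ are disjoint. So by \ref{F:clopen},
$D_+(\fa)\cap\widetilde S_0$ is the restriction of an open and closed subset
$\widetilde C\subseteq\widetilde S$. The subset $\widetilde C\cap\Omega$ of
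$\Omega$ restricts to $\Omega_0\sm V(\fa)=C$.

For \eqref{I:section}: two sections agree on an open subscheme, so uniqueness
follows from \eqref{I:closed}. Let $\sigma$ be a section over $\Omega_0$.
Replace $Q$ by a quasi-compact open containing $\sigma(\Omega_0)$. By
\ref{F:zmt}, $Q$ is open in $\Spec R^+$ for a finite $R$-algebra $R^+$. The
pair $(R^+,JR^+)$ is henselian \cite[Tag 09XK]{SP}, so \eqref{I:closed} and
\eqref{I:clopen} also apply to $\Omega^+=\Omega\otimes_RR^+$. Now
$\sigma(\Omega_0)$ is open in $\Omega^+_0$ because $Q\to\Omega$ is \'etale, and
closed because $\Omega^+\to\Omega$ is separated. Thus $\sigma(\Omega_0)=C_0$
for an open and closed subscheme $C\subseteq\Omega^+$. By \eqref{I:closed} we
have $C\sm Q=\emptyset$, so $C\to\Omega$ is finite and \'etale. Its degree is
one over $\Omega_0$, hence everywhere by \eqref{I:closed}. Its inverse is the
required section.
\end{proof}

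\begin{proposition}\label{P:section}
Let \eqref{E:square} be an affine flat Mayer--Vietoris square and let
$s\colon X\to X'$ be a section of $f$. Then for every algebraic space $Y$ the
map
\[
(s^*,j'^*)\colon Y(X')\to Y(X)\times_{Y(U)}Y(U')
\]
is bijective.
\end{proposition}

\begin{proof}
Let $J\subseteq A'$ be the ideal of $s$. Then $A'=A\oplus J$ as $A$-modules, so
$J$ is flat over $A$ and $J=IJ$. For an $X'$-scheme $T$, let $T_0$ be the
inverse image of $s(X)$, let $T^\circ$ be the inverse image of $U'$, and let
$T_0^\circ$ be their intersection. On the small \'etale site of $X'$, consider
the sheaves
\[
F_Y(T)=Y(T)\quad\text{and}\quad G_Y(T)=Y(T_0)\times_{Y(T_0^\circ)}Y(T^\circ).
\]
We will show that $F_Y\to G_Y$ is an isomorphism.

Suppose first that $Y$ is affine. Every element of the kernel or cokernel of
$A\to\Gamma(U,\cO)$ is killed by a power of $I$. Since $J=IJ$, both modules
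vanish after tensoring with $J$. By flatness,
\[
J\cong\Gamma(U,\cO)\otimes_AJ\cong\Gamma(U',J\cO).
\]
For $T=\Spec R$ \'etale over $X'$, flat base change now shows that the left
vertical map in the diagram with exact rows
\[
\xymatrix@R=5mm{
0\ar[r] & JR\ar[r]\ar[d] & R\ar[r]\ar[d] & R/JR\ar[r]\ar[d] & 0\\
0\ar[r] & \Gamma(T^\circ,J\cO)\ar[r] & \Gamma(T^\circ,\cO)\ar[r]
        & \Gamma(T^\circ_0,\cO)}
\]
is bijective. Hence the right square is cartesian, which says that
$F_Y(T)=G_Y(T)$.

For general $Y$ we compare stalks. The two sheaves agree over $U'$, so let
$\bar x$ be a geometric point of $X'\sm U'$. It lies on $s(X)$ because
$J\subseteq IA'$. Evaluation at $\bar x$ therefore gives maps
\[
(F_Y)_{\bar x}\to(G_Y)_{\bar x}\to Y(\bar x).
\]
Fix $y\in Y(\bar x)$. Choose an \'etale morphism $P\to Y$, with $P$ affine, and
a point $p\in P(\bar x)$ over $y$. By the affine case, it suffices to show that
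every germ of $F_Y$ (resp.\ $G_Y$) with value $y$ lifts to a unique germ of
$F_P$ (resp.\ $G_P$) with value $p$.

Let $S$ be the strict henselization of $X'$ at $\bar x$. By \ref{F:limit},
lifting a germ is the same as lifting the induced morphism $S\to Y$ (resp.\ the
induced compatible pair $S_0\to Y$, $S^\circ\to Y$). As $S$ and $S_0$ are
strictly henselian local schemes, $S\to Y$ (resp.\ $S_0\to Y$) has a unique
lift with value $p$. This settles the case of $F_Y$. In the case of $G_Y$, the
lift on $S_0$ gives a section of $S^\circ\times_YP\to S^\circ$ over
$S_0^\circ$. This morphism of schemes is \'etale, and it is separated because
$P$ is affine. A henselian local ring is henselian along every proper ideal, so
Lemma~\ref{L:etale}\eqref{I:section} extends the section uniquely
to~$S^\circ$.
\end{proof}

\section{Gluing of morphisms along Mayer--Vietoris squares}\label{S:gluing}

We apply Proposition~\ref{P:section} twice: to the diagonal of $f$, and to a
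section of $f$ over a completion. Note that in any pushout square of algebraic
spaces over a base scheme, morphisms over the base glue to a morphism over the
base. This follows from the uniqueness of gluing, with the base as target.

\begin{proposition}\label{P:ff}
Let \eqref{E:square} be a flat Mayer--Vietoris square with $j$ quasi-compact.
\begin{enumerate}
\item\label{I:spaces}
If the square is affine, then $\Phi_Y$ is bijective for every algebraic
space~$Y$.
\item\label{I:ff}
The functor $\Phi_W$ is fully faithful for every algebraic stack $W$.
\end{enumerate}
\end{proposition}

\begin{proof}
For \eqref{I:spaces}: let $y'\in Y(X')$ and $y_U\in Y(U)$ agree on $U'$. The
maps $X'\to X$ and $U\to X$ form an fpqc covering. By \ref{F:fpqc}, we only
have to check that the two pull-backs of $y'$ to $X'\times_XX'$ are equal. They
agree on the diagonal. They also agree on $U'\times_UU'$, where both are the
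pull-back of $y_U$. The base change of \eqref{E:square} along $f$ is an affine
flat Mayer--Vietoris square with the diagonal as a section, so the two
pull-backs are equal by Proposition~\ref{P:section}.

For \eqref{I:ff}: given $a,b\in W(X)$, let $Y=\Isom(a,b)$, which is
representable over $X$. We must show that sections of $Y$ over $X$ correspond
bijectively to pairs of sections $y'$ over $X'$ and $y_U$ over $U$ that agree
on $U'$. After base change, both sides define \'etale sheaves on the category
of $X$-schemes. So we may suppose that $X$ is affine and that there is a
morphism $g\colon X''\to X'$ as in Lemma~\ref{L:affine}. By \eqref{I:spaces},
there is a unique section $y$ over $X$ that restricts to $g^*y'$ and to $y_U$.
The sections $f^*y$ and $y'$ agree on the \'etale cover $X''\amalg U'\to X'$,
so they are equal.
\end{proof}

It remains to treat essential surjectivity, which is where the $G$-ring
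hypothesis enters.

\begin{proof}[Proof of Theorem~\ref{T:main}]
Since $X$ is locally noetherian, $j$ is quasi-compact. By
Proposition~\ref{P:ff}, $\Phi_W$ is fully faithful, and remains so after any
base change on $X$. Let
\[
\xi=(w',w_U,\theta)\in W(X')\times_{W(U')}W(U).
\]
We must show that $\xi$ is \emph{effective}, that is, in the essential image of
$\Phi_W$.

\smallskip\noindent
\emph{Step 1: reduction to an affine square.}
Effectivity is smooth-local on $X$. Indeed, by full faithfulness, objects of
$W$ that induce $\xi$ on a smooth cover carry a canonical descent datum, and
they descend together with their identifications with $\xi$. An algebra of
finite type over a $G$-ring is a $G$-ring \cite[Tag 07PV]{SP}. So we may
suppose that $X=\Spec A$ with $A$ a $G$-ring, and that there is a morphism
$g\colon X''\to X'$ as in Lemma~\ref{L:affine}. Put $U''=g^{-1}(U')$. By
Proposition~\ref{P:ff}\eqref{I:ff} for $(g,j')$, the functor
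$W(X')\to W(X'')\times_{W(U'')}W(U')$ is fully faithful. Hence so is its base
change
\[
W(X')\times_{W(U')}W(U)\to W(X'')\times_{W(U'')}W(U).
\]
Thus $\xi$ is effective if its image is, and we may suppose that $X'=\Spec A'$.

\smallskip\noindent
\emph{Step 2: lifts to a chart.}
As $X'$ is quasi-compact, there is a smooth morphism $P\to W$, with $P$ affine,
whose image contains that of $w'$. Put
\[
Y'=X'\times_WP\quad\text{and}\quad Y_U=U\times_WP.
\]
These algebraic spaces are smooth over $X'$ and $U$ respectively, $Y'\to X'$ is
surjective, and $\theta$ identifies $Y'\times_{X'}U'$ with $Y_U\times_UU'$. For
an $A$-algebra $B$, denote base change to $B$ by a subscript. Let $L(B)$ be the
set of pairs
\[
(y',y_U)\in\Hom_{X'}(X'_B,Y')\times\Hom_U(U_B,Y_U)
\]
that induce the same morphism $U'_B\to Y_U\times_UU'$. By \ref{F:limit}, the
functor $L$ commutes with filtered colimits.

If $L(B)\neq\emptyset$, then $\xi_B$ is effective. Indeed, an element of $L(B)$
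consists of morphisms $X'_B\to P$ and $U_B\to P$ that agree on $U'_B$, together
with an isomorphism between $\xi_B$ and their image under $P\to W$. The two
morphisms glue to a morphism $X_B\to P$ by
Proposition~\ref{P:ff}\eqref{I:spaces}, and $X_B\to P\to W$ induces $\xi_B$.

\smallskip\noindent
\emph{Step 3: lifts exist after completion.}
Let $z\in V(I)$ and let $\widehat A$ be the completion of the local ring of $X$
at $z$. There is an $A$-algebra homomorphism
\[
A'\to\varprojlim A'/I^nA'=\varprojlim A/I^n\to\widehat A.
\]
Since $Y'\to X'$ is smooth and surjective, there are a faithfully flat \'etale
$\widehat A$-algebra $\Lambda$ and an $X'$-morphism
$y\colon X_\Lambda=\Spec\Lambda\to Y'$. The homomorphism $A'\to\Lambda$ defines
a section $s$ of $X'_\Lambda\to X_\Lambda$. Let $y_U$ be the composite
\[
U_\Lambda\xrightarrow{\;y\;}Y'\times_{X'}U'=Y_U\times_UU'\to Y_U.
\]
Its base change along $U'\to U$ is an $X'$-morphism
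$v\colon U'_\Lambda\to Y_U\times_UU'\subseteq Y'$, and $v\circ s=y$ on
$U_\Lambda$ by construction. By Proposition~\ref{P:section}, the morphisms $y$
and $v$ glue to an $X'$-morphism $y'\colon X'_\Lambda\to Y'$. Then
$(y',y_U)\in L(\Lambda)$.

\smallskip\noindent
\emph{Step 4: approximation.}
Because $A$ is a $G$-ring, $A\to\widehat A\to\Lambda$ is a regular homomorphism
of noetherian rings. By \ref{F:popescu} and Step~2, it factors through a smooth
$A$-algebra $B$ with $L(B)\neq\emptyset$, and $\xi_B$ is effective. The image
of $\Spec B\to X$ contains $z$, since that of $\Spec\Lambda\to X$ does. As $z$
varies, these schemes and $U$ form a smooth cover of $X$. Over $U$, the object
$\xi$ is induced by $w_U$. So $\xi$ is effective on a smooth cover, and hence
effective.
\end{proof}

\end{document}
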